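\documentclass[11pt,reqno]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\setenumerate[1]{label=\textup{(\alph*)}}
\newcommand\Z{\mathbb Z}
\newcommand\F{\mathbb F}
\newcommand\cO{\mathcal O}
\newcommand\m{\mathfrak m}
\newcommand\tl{\widetilde}
\newcommand\zetahat{\widehat\zeta}
\newcommand\Zhat{\widehat Z}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rad}{rad}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}

\begin{document}
\title{Coh zeta functions for Bass orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the Coh zeta function, its finitizations, and the zeta function of every lattice, for all Bass orders over a non-archimedean local field, commutative or not. The known Andrews--Gordon and Bressoud formulas for quadratic orders are the commutative case. Noncommutative local orders give two further families, and Eichler orders give the $\mathrm A_2$ Bailey chain. The key step is that passing to a local Bass order from its minimal overorder acts on zeta functions as Bailey's lemma, which we deduce from Pontryagin duality. As an application, we evaluate the Coh zeta function at $s=0$ for every quaternion order. It is an explicit theta quotient if the order is Bass, and infinite otherwise.
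\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $F$ be a non-archimedean local field with valuation ring $\cO$, and let $R$ be an $\cO$-order in a separable $F$-algebra $A$, not necessarily commutative. Modules are right modules, and a \textbf{lattice} is a finitely generated module without $\cO$-torsion. The \textbf{Coh zeta function} of $R$ and the \textbf{Quot zeta function} of a lattice $M$ are
\[
\zetahat_R(s):=\sum_Q\frac{\abs Q^{-s}}{\abs{\Aut Q}},\qquad
\zeta_M(s):=\sum_{L\subseteq M}(M:L)^{-s}.
\]
Here $Q$ runs over finite modules up to isomorphism, and $L$ over submodules of finite index. These series go back to Cohen--Lenstra \cite{CL} and Solomon \cite{Sol}. The first is the coefficientwise limit of the \textbf{finitized Coh zeta functions} $\zetahat_{R,n}(s):=\zeta_{R^n}(s+n)$.

For a prime power $q$, write $z=q^{-1}$, $t=q^{-s}$ and $(a)_n=(a;z)_n$. Given a sequence $b=(b_l)_{l\ge0}$, put
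\[
\mathbf B^{(m)}_n[b]:=(z)_n\sum_{n\ge n_1\ge\dots\ge n_m\ge0}
\frac{z^{\sum n_i^2}\,t^{2\sum n_i}\,b_{n_m}}{(z)_{n-n_1}(z)_{n_1-n_2}\cdots(z)_{n_m}}.
\]

\begin{theorem}[\cite{HJ,Chern,CH}]\label{thm:known}
Let $R$ be the order of index $q^m$ in the ramified, split or inert quadratic extension of $\F_q[[X]]$, where $m\ge1$. Then $\zetahat_{R,n}(s)=\mathbf B_n^{(m)}[b]/(tz)_n$, with $b_l=1$, $1/(tz)_l$ or $1/(-tz)_l$ respectively.
\end{theorem}

The ramified formula is due to Huang and Jiang \cite{HJ}, and the split formula combines their work with that of Chern \cite{Chern}. Huang \cite{Huang} conjectured the inert formula, and obtained explicit expressions for $m=1$, for $s=0$, and for free modules over the normalization. Chern and Huang \cite{CH} then proved the conjecture. Later work has moved to other commutative singularities, chiefly at $s=0$; see \cite{HJO,HLO} for torus knots and \cite{Obl} for cabling.

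We keep $s$ arbitrary and remove commutativity. An order is \textbf{Gorenstein} if $\Hom_\cO(R,\cO)$ is projective, and \textbf{Bass} if all orders in $A$ containing it are Gorenstein. Quadratic orders, hereditary orders and Eichler orders are all Bass. Below, $\Delta$ denotes the maximal order of a division algebra over $F$, and $\pi$ a uniformizer of $\Delta$. By Drozd, Kirichenko and Roiter \cite{DKR} (see also \cite{HN}), every Bass order is Morita equivalent to a finite product of orders of the following kinds:
\begin{enumerate}
\item local Bass orders that are not hereditary;
\item \textbf{Eichler orders} $E_m=\left(\begin{smallmatrix}\Delta&\pi^m\Delta\\ \Delta&\Delta\end{smallmatrix}\right)$ with $m\ge1$;
\item basic hereditary orders in simple algebras.
\end{enumerate}

In each case $R/\rad R\simeq\F_q^{\,e}$ for some $q$ and $e$. Let $S_1,\dots,S_e$ be the simple modules and $P_1,\dots,P_e$ their projective covers. In case (c), number them cyclically so that $\rad P_i\simeq P_{i+1}$. Let $[Q]\in\Z^e$ record the composition multiplicities of a finite module $Q$, and put
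\[
Z_M(\mathbf T):=\sum_{L\subseteq M}\mathbf T^{[M/L]},\qquad
\Zhat_{\mathbf n}(\mathbf t):=Z_{P_1^{n_1}\oplus\dots\oplus P_e^{n_e}}(z^{n_1}t_1,\dots,z^{n_e}t_e).
\]
These series are Morita invariant. If the regular module of an equivalent order $\Lambda$ corresponds to $\bigoplus P_i^{h_i}$, then the simple $\Lambda$-modules have $q^{h_i}$ elements, and so
\[
\zetahat_{\Lambda,n}(s)=\Zhat_{(h_1n,\dots,h_en)}(t^{h_1},\dots,t^{h_e}).
\]
Zeta functions also multiply over products of orders. It therefore suffices to treat (a)--(c).

In case (a) there is a canonical chain $R=R_0\subset R_1\subset\dots\subset R_m=\tl R$ of orders, each of index $q$ in the next, in which only $\tl R$ is hereditary (Lemma~\ref{lem:structure}). We call $m$ the \textbf{depth} of $R$. There are five possibilities for $\tl R$, which we call the \textbf{type} of $R$.

\begin{theorem}\label{thm:main}
The following hold in all ranks and all characteristics.
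\begin{enumerate}
\item If $R$ is a local Bass order of depth $m\ge1$, then $\zetahat_{R,n}(s)=\mathbf B_n^{(m)}[b]/(tz)_n$, where $b$ is as follows.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{l|l|l|l}
\text{type}&\tl R&\tl R/\rad\tl R&b_l\\ \hline
\text{ramified}&\Delta&\F_q&1\\
\text{split}&\Delta_1\times\Delta_2&\F_q\times\F_q&1/(tz)_l\\
\text{inert}&\Delta&\F_{q^2}&1/(-tz)_l\\
\text{matrix}&M_2(\Delta)&M_2(\F_{\sqrt q})&1/(tz^{1/2})_l\\
\text{Iwahori}&E_1&\F_q\times\F_q&
\dfrac{(tz)_l}{(t^2z)_{2l}}\displaystyle\sum_{i,j}\qbinom li_z\qbinom lj_z z^{i^2-ij+j^2}t^{i+j}
\end{array}
\]
\item If $R=E_m$, then, with $a_0=a$ and $b_0=b$,
\[
\Zhat_{(a,b)}(t_1,t_2)=\frac1{(t_1t_2z)_{a+b}}
\sum_{\substack{a_1,\dots,a_m\\ b_1,\dots,b_m}}\ \prod_{i=1}^m
\qbinom{a_{i-1}}{a_i}_z\qbinom{b_{i-1}}{b_i}_z z^{a_i^2-a_ib_i+b_i^2}\,t_1^{a_i}t_2^{b_i}.
\]
\item If $R$ is a basic hereditary order in a simple algebra, then, with $d_0=d_e$,
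\[
\Zhat_{\mathbf n}(\mathbf t)=(1-t_1\cdots t_e)\sum_{d_1,\dots,d_e\ge0}\ \prod_{i=1}^e
\qbinom{n_i+d_{i-1}}{d_i}_z z^{d_i^2-d_id_{i-1}}\,t_i^{d_i}.
\]
\end{enumerate}
\end{theorem}

The first three rows of (a) contain Theorem~\ref{thm:known}, which we do not use. They also cover noncommutative orders such as the $2$-adic Lipschitz quaternions, which are inert of depth one. The last two rows have no commutative examples. The nonsplit Cartan order $\Z_{p^2}+p^mM_2(\Z_p)$ has matrix type, and $\F_q\langle\!\langle x,y\rangle\!\rangle/(x^2,y^2)$ has Iwahori type. The sum in (b) iterates the kernel of the $\mathrm A_2$ Bailey lemma of Andrews, Schilling and Warnaar \cite{ASW}. Hereditary orders have been studied before, for instance by Denert \cite{Den}, and we include (c) to complete the list.

Theorem~\ref{thm:main} concerns projective lattices. In Theorems~\ref{thm:eichler} and~\ref{thm:lattices} we remove this restriction, and obtain $\zeta_M(s)$ as an explicit $q$-hypergeometric sum for \emph{every lattice over every Bass order}. This extends the Key Theorem of \cite{Huang}. Formulas for all lattices over the cusp and over $\Z_p[\Z/p\Z]$, both commutative of depth one, were recently given by Huang--Jiang \cite{HJflag} and Lynch \cite{Lyn} respectively. Lynch derives his from a general formula for Solomon's correction polynomials.

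At $s=0$, the \textbf{mass} $\zetahat_R(0)=\sum_Q1/\abs{\Aut Q}$ of every Bass order is a theta quotient (Theorem~\ref{thm:zero}). Among quaternion orders, the Bass hypothesis is exactly the condition for the mass to be finite.

\begin{theorem}\label{thm:quaternion}
Let $R$ be any order in a quaternion algebra $A$ over $F$, with reduced discriminant of valuation $N\ge1$. Let $\kappa$ be the residue field of $\cO$ and $x=1/\abs\kappa$. Put $\varepsilon=1$ if $A$ is split and $\varepsilon=-1$ otherwise. If $R$ is not Bass, then $\zetahat_R(0)=\infty$. If $R$ is Bass, then
\[
\zetahat_R(0)=
\begin{dcases}
(x;x)_\infty^{-4}\sum_{r\in\Z}\bigl(2(N+2)r+1\bigr)x^{(N+2)r^2+r}&\text{if }R/\rad R\simeq\kappa\times\kappa,\\
(x^2;x^2)_\infty^{-2}\sum_{r\in\Z}\varepsilon^rx^{(N+2)r^2+r}&\text{if $R/\rad R$ is a quadratic field over $\kappa$},\\
(x;x)_\infty^{-2}\sum_{r\in\Z}\varepsilon^rx^{Nr^2}&\text{if }R/\rad R\simeq\kappa.
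\end{dcases}
\]
\end{theorem}

The excluded case $N=0$ is $M_2(\cO)$, which has mass $1/(x;x)_\infty$. We do not compute the finitized zeta functions of non-Bass quaternion orders.

The main new argument is the proof of Theorem~\ref{thm:key}. We count finite modules by their top and their socle simultaneously. M\"obius inversion on submodules, which is also the tool of \cite{Huang}, makes the resulting matrix of generating functions triangular in a suitable basis. Duality transposes this matrix, so it must be diagonal. This is the reason that a Bailey chain \cite{And} appears, and the argument is the same for all five types.

\subsection*{Plan of the paper}
Section~\ref{sec:prelim} contains counting formulas and the structure of local Bass orders. Section~\ref{sec:key} proves the key recursion. Section~\ref{sec:nonlocal} treats Eichler and hereditary orders and finishes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:lattices} handles arbitrary lattices over local orders, and Section~\ref{sec:zero} the values at $s=0$.

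\section{Preliminaries}\label{sec:prelim}

\subsection{Notation for $q$-series}
We write $(a;q)_n=\prod_{i=0}^{n-1}(1-aq^i)$, and $(a,b,\dots;q)_n$ for a product of such symbols. An omitted base is always $z=q^{-1}$. The Gaussian coefficient $\qbinom nl_q=q^{l(n-l)}\qbinom nl_z$ is zero unless $0\le l\le n$, and $1/(z)_n=0$ for $n<0$. The number
\[
(z^n;q)_l=(z)_n/(z)_{n-l}
\]
is the probability that a linear map $\F_q^n\to\F_q^l$ is onto. In particular it vanishes for $l>n$.

\subsection{Finite modules and the M\"obius function}
Suppose $R/\rad R\simeq\F_q^{\,e}$. Put $\ell(Q)=\log_q\abs Q$. Let $g_i(M)$ and $\sigma_i(M)$ be the multiplicities of $S_i$ in the top $M/\rad M$ and in the socle of $M$. We drop the index $i$ when $R$ is local.

The group $\Aut Q$ acts freely on surjections onto $Q$, and the orbits correspond to kernels. Since $\abs{\Hom(P_i,Q)}=q^{[Q]_i}$, Nakayama's lemma gives
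\begin{equation}\label{eq:framing}
\Zhat_{\mathbf n}(\mathbf t)=\sum_Q\frac{\mathbf t^{[Q]}}{\abs{\Aut Q}}\prod_i(z^{n_i};q)_{g_i(Q)}.
\end{equation}
The product increases to $1$ as all $n_i\to\infty$. Thus $\zetahat_{R,n}(s)\to\zetahat_R(s)$ both coefficientwise and, by monotone convergence, at $s=0$.

Put $\mu(Q)=\prod_i(-1)^{j_i}q^{\binom{j_i}2}$ if $Q\simeq\bigoplus S_i^{j_i}$, and $\mu(Q)=0$ if $Q$ is not semisimple. For $M$ finitely generated and $Q$ finite, the $q$-binomial theorem gives
\begin{equation}\label{eq:moebius}
\sum_{L\subseteq M}\mu(M/L)\mathbf T^{[M/L]}=\prod_i(T_i;q)_{g_i(M)},\qquad
\sum_{Q'\subseteq Q}\mu(Q')\mathbf T^{[Q']}=\prod_i(T_i;q)_{\sigma_i(Q)}.
\end{equation}
At $\mathbf T=(1,\dots,1)$ these sums vanish for nonzero modules, so $\mu$ is the M\"obius function of the submodule poset.

\subsection{Modules over $\Delta$}
Let $\Delta$ have residue field $\F_q$. Hey's formula (see \cite{Sol}) states that
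\begin{equation}\label{eq:hey}
Z_{\Delta^n}(T)=1/(T;q)_n.
\end{equation}
A finite module has \textbf{type} $\lambda$ if it is isomorphic to $\bigoplus\Delta/\pi^{\lambda_i}\Delta$. Its number of submodules of type $\rho$, and also its number of submodules with quotient of type $\rho$, is
\begin{equation}\label{eq:birkhoff}
G^\lambda_\rho:=\prod_{i\ge1}q^{\rho_i'(\lambda_i'-\rho_i')}\qbinom{\lambda_i'-\rho_{i+1}'}{\lambda_i'-\rho_i'}_z,
\end{equation}
where primes denote conjugate partitions; see \cite{War}. Commutativity is not needed here. Indeed, the first number is a ratio of two counts of injections, and choosing the images of generators one at a time shows that these depend only on $q$ and the types. The second number follows by duality.

A submodule of $(\Delta/\pi^m\Delta)^n$ of type $\rho$ has quotient of type $(m^n)-\rho$, the complement of $\rho$ in the rectangle. In this case \eqref{eq:birkhoff} reads
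\begin{equation}\label{eq:rectangle}
G^{(m^n)}_\rho=G^{(m^n)}_{(m^n)-\rho}
=\frac{q^{\sum\rho_i'(n-\rho_i')}\,(z)_n}{(z)_{n-\rho_1'}(z)_{\rho_1'-\rho_2'}\cdots(z)_{\rho_m'}}.
\end{equation}

\subsection{Local Bass orders}
We use the standard theory of hereditary orders \cite[\S\S39--40]{Rei}. In particular, an order with projective radical is hereditary. The next lemma belongs to the theory of \cite{DKR}; we prove it in the form we need.

For a lattice $L$ over a local order, let $f(L)$ be the largest rank of a free direct summand. Put
\[
d(L):=2\operatorname{length}_A(L\otimes_\cO F)/\operatorname{length}_A(A).
\]

\begin{lemma}\label{lem:structure}
Let $R$ be a nonhereditary local Bass order with radical $\m$ and residue field $\F_q$. Put $R':=\{x\in A:x\m\subseteq R\}$.
\begin{enumerate}
\item $R'$ is an order, $(R':R)=q$, and $\m=\xi R'=R'\xi$ for some $\xi\in A^\times$.
\item A lattice $L$ is stable under $R'$ if and only if $f(L)=0$.
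\item Every lattice satisfies $g(L)=d(L)-f(L)$.
\item Either $R'$ is a nonhereditary local Bass order with residue field $\F_q$, or it is one of the five hereditary orders in Theorem~\ref{thm:main}\textup{(a)}.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $R$ is local and Gorenstein, $R\simeq\Hom_\cO(R,\cO)$ on either side. Hence the socle $R'/R$ of $A/R$ is simple. If $x\m=R$ for some $x\in A$, then $\m\simeq R$, and $R$ is hereditary. Therefore $R'\m=\m$, and $R'$ is the left order of $\m$. The left module $R'/R$ has $q$ elements, so $\m R'\subseteq R$, and the same argument gives $\m R'=\m$.

The ideal $\m$ of $R'$ is topologically nilpotent, so it lies in $\rad R'$. Thus $R'/\rad R'$ is a semisimple ring that contains $\F_q$ and has dimension at most two over it. It is one of
\[
\F_q,\qquad\F_q\times\F_q,\qquad\F_{q^2},\qquad M_2(\F_{\sqrt q}).
\]
As the largest $R'$-submodule of $R$, the ideal $\m$ is isomorphic to $\Hom_R(R',R)\simeq\Hom_\cO(R',\cO)$, which is projective over $R'$. By the list above, $R'$ is basic or has only one indecomposable projective. In either case its dual is free of rank one, so $\m=\xi R'$. Left and right multiplication by $\xi$ on $A$ have the same determinant, so the inclusion $R'\xi\subseteq\m$ is an equality. This proves (a).

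In the last three cases of the list, $\rad R'=\m$ is projective, so $R'$ is hereditary. In the first case $R'$ is local. The classification of hereditary orders now gives (d).

Dualizing a free cover of $\Hom_\cO(L,\cO)$ embeds $L$ in some $R^n$ with torsion-free quotient. If $f(L)=0$, then no coordinate map $L\to R$ is onto. Hence $L=LF\cap\m^{\oplus n}$, which is $R'$-stable. The converse holds because $R$ is not $R'$-stable. This proves (b).

For an $R'$-lattice $L$ we have $g(L)=\ell(L/L\xi)$, which depends only on the determinant of $\xi$ on $L\otimes F$. This defines an additive function of $A$-modules, with positive integer values on nonzero modules and value $2$ on $A$. The only such function is $d$. Finally, $g(R)=1=d(R)-1$, so (c) follows from (b) by splitting off free summands.
\end{proof}

Iterating $R_{i+1}=R_i'$ gives the chain in the introduction. It terminates because an increasing chain of orders in a separable algebra is finite.

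\section{Duality and the key technical theorem}\label{sec:key}

\begin{theorem}[Key Theorem]\label{thm:key}
Let $R\subset R'$ be as in Lemma~\ref{lem:structure}. For all $n\ge0$,
\begin{equation}\label{eq:bailey}
(tz)_n\,\zetahat_{R,n}(s)=\sum_{l=0}^n\qbinom nl_z z^{l^2}t^{2l}\,(tz)_l\,\zetahat_{R',l}(s).
\end{equation}
\end{theorem}

In other words, the sequence $(tz)_n\zetahat_{R,n}(s)/(z)_n$ is obtained from its analogue for $R'$ by one step of the Bailey chain relative to $t^2$. We work in $\mathbb Q[[t]]$ throughout this section.

\subsection{Counting by top and socle}
For a local order $R$ and $n,j\ge0$, define
\[
U_R(n,j):=\sum_Q\frac{t^{\ell(Q)}}{\abs{\Aut Q}}\,(z^n;q)_{g(Q)}\,(z^j;q)_{\sigma(Q)}.
\]

\begin{lemma}\label{lem:duality}
We have $U_R(n,j)=U_{R^{\mathrm{op}}}(j,n)$ and
\[
U_R(n,j)=\sum_{L\subseteq R^n}(z^nt)^{\ell(R^n/L)}\,(z^{n+j}t;q)_{g(L)}.
\]
\end{lemma}

\begin{proof}
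Pontryagin duality takes finite $R$-modules to finite $R^{\mathrm{op}}$-modules. It preserves the length and the number of automorphisms, and exchanges $g$ and $\sigma$. This gives the first identity.

For the second, pass from modules to kernels as in \eqref{eq:framing}, and apply the second formula in \eqref{eq:moebius}:
\begin{align*}
U_R(n,j)&=\sum_{L_0\subseteq R^n}(z^nt)^{\ell(R^n/L_0)}(z^j;q)_{\sigma(R^n/L_0)}\\
&=\sum_{L_0\subseteq L\subseteq R^n}(z^nt)^{\ell(R^n/L)}\,\mu(L/L_0)\,(z^{n+j}t)^{\ell(L/L_0)}.
\end{align*}
Now sum over $L_0$ with the first formula in \eqref{eq:moebius}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:key}}
If $L\subseteq R^n$ has finite index, then $g(L)=2n-f(L)$ by Lemma~\ref{lem:structure}(c), and $0\le f(L)\le n$. Hence
\[
(z^{n+j}t;q)_{g(L)}=\frac{(tz)_{n+j}}{(tz)_j}\,(z^jt;q)_{n-f(L)}.
\]
Define
\[
H_n(u):=(tz)_n\sum_{L\subseteq R^n}(z^nt)^{\ell(R^n/L)}\,(ut;q)_{n-f(L)}.
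\]
This is a polynomial in $u$ of degree at most $n$, and $H_n(0)$ is the left side of \eqref{eq:bailey}. Let $H_n^{\mathrm{op}}$ be the same polynomial for $R^{\mathrm{op}}$, which is also a nonhereditary local Bass order. Lemma~\ref{lem:duality} gives
\begin{equation}\label{eq:symmetry}
H_n(z^j)=\frac{(tz)_n(tz)_j}{(tz)_{n+j}}\,U_R(n,j)=H_j^{\mathrm{op}}(z^n).
\end{equation}

Expand $H_n(u)=\sum_{l=0}^nC_{nl}\,(u;q)_l$, define $C^{\mathrm{op}}$ likewise, and put $V_{nl}=(z^n;q)_l$. The matrices $C$, $C^{\mathrm{op}}$ and $V$ are lower triangular, and $V$ is invertible. After truncation to any finite size, \eqref{eq:symmetry} says that $CV^{\mathsf T}=V(C^{\mathrm{op}})^{\mathsf T}$. Equivalently,
\[
V^{-1}C=(V^{-1}C^{\mathrm{op}})^{\mathsf T}.
\]
The left side is lower triangular and the right side is upper triangular. Both are therefore diagonal, so
\begin{equation}\label{eq:diagonal}
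C_{nl}=\frac{V_{nl}}{V_{ll}}\,C_{ll}=\qbinom nl_zC_{ll}.
\end{equation}

It remains to find $C_{ll}$. Only submodules with $f(L)=0$ contribute to the coefficient of $u^l$ in $H_l(u)$. By Lemma~\ref{lem:structure}, these are exactly the $R'$-submodules of finite index in $\m^{\oplus l}\simeq(R')^l$. Since $\ell(R^l/\m^{\oplus l})=l$, comparing leading coefficients gives
\[
C_{ll}=(tz)_l\cdot t^l\cdot(z^lt)^l\,\zetahat_{R',l}(s).
\]
Substituting this into \eqref{eq:diagonal} and using $H_n(0)=\sum_lC_{nl}$ proves \eqref{eq:bailey}.\qed

\section{Eichler orders and hereditary orders}\label{sec:nonlocal}

\subsection{Eichler orders}
An $E_m$-lattice is a pair $M=(M_1,M_2)$ of $\Delta$-lattices with $M_1\supseteq M_2\supseteq M_1\pi^m$. A sublattice $(L_1,L_2)$ has weight $T_1^{\ell(M_1/L_1)}T_2^{\ell(M_2/L_2)}$. The indecomposable projectives are $P_1=(\Delta,\pi^m\Delta)$ and $P_2=(\Delta,\Delta)$.

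\begin{theorem}\label{thm:eichler}
Let $M$ be an $E_m$-lattice such that $M_1$ has rank $n$ and $M_2/M_1\pi^m$ has type $\nu$. Put $W(T_1,T_2):=(T_1T_2;q)_n\,Z_M(T_1,T_2)$. Then
\begin{align}
W(T_1,T_2)&=\sum_{M_1\pi^m\subseteq X\subseteq M_1}T_1^{\ell(X/(X\cap M_2))}\,T_2^{\ell(M_2/(X\cap M_2))}\label{eq:eichlerX}\\
&=\sum_{\lambda,\rho}G^\nu_\lambda\,G^{(m^n)-\lambda}_\rho\,(T_1T_2;q)_{\lambda_1'}\,T_1^{\abs\rho}\,T_2^{\abs\nu-\abs\lambda},\label{eq:eichlerG}
\end{align}
where $X$ runs over $\Delta$-submodules.
\end{theorem}

\begin{proof}
Fix $L_2\subseteq M_2$ and put $Q=M_1/L_2$. The choices of $L_1$ correspond to the submodules of $\{v\in Q:v\pi^m=0\}$. This module has the same type as $Q/Q\pi^m$. By \eqref{eq:birkhoff}, it has as many submodules of length $i$ as $Q/Q\pi^m$ has of colength $i$. We may therefore replace $L_1$ by a module $X$ with $L_2+M_1\pi^m\subseteq X\subseteq M_1$ and $\ell(X/L_2)=\ell(M_1/L_1)$. This gives
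\begin{equation}\label{eq:swap}
Z_M(T_1,T_2)=\sum_{M_1\pi^m\subseteq X\subseteq M_1}\ \sum_{L_2\subseteq X\cap M_2}T_1^{\ell(X/L_2)}T_2^{\ell(M_2/L_2)}.
\end{equation}
Summing over $L_2$ with \eqref{eq:hey} proves \eqref{eq:eichlerX}.

Alternatively, group the terms of \eqref{eq:swap} by $Y=L_2+M_1\pi^m$. There are $G^\nu_\lambda$ choices of $Y$ with $Y/M_1\pi^m$ of type $\lambda$. For each of them, there are $G^{(m^n)-\lambda}_\rho$ choices of $X$ with $X/Y$ of type $\rho$. Put $T=T_1T_2$. M\"obius inversion, \eqref{eq:hey} and \eqref{eq:moebius} give
\[
\sum_{L_2+M_1\pi^m=Y}T^{\ell(Y/L_2)}
=\sum_{M_1\pi^m\subseteq Y'\subseteq Y}\frac{\mu(Y/Y')\,T^{\ell(Y/Y')}}{(T;q)_n}
=\frac{(T;q)_{\lambda_1'}}{(T;q)_n}.
\]
This proves \eqref{eq:eichlerG}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\emph{Part (b).} Take $M=P_1^a\oplus P_2^b$ and write $\bar\Delta=\Delta/\pi^m\Delta$. Then $M_1/M_1\pi^m=\bar\Delta^a\oplus\bar\Delta^b$, and the image of $M_2$ is the second summand. A submodule of this direct sum is specified by its projection $X_1\subseteq\bar\Delta^a$, its intersection $X_2\subseteq\bar\Delta^b$, and an arbitrary homomorphism $X_1\to\bar\Delta^b/X_2$. If $X_1$ and $\bar\Delta^b/X_2$ have types $\lambda$ and $\rho$, there are $q^{\sum\lambda_i'\rho_i'}$ such homomorphisms. So \eqref{eq:eichlerX} becomes
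\begin{equation}\label{eq:A2}
W(T_1,T_2)=\sum_{\lambda,\rho}G^{(m^a)}_\lambda\,G^{(m^b)}_\rho\,q^{\sum\lambda_i'\rho_i'}\,T_1^{\abs\lambda}T_2^{\abs\rho}.
\end{equation}
Put $T_1=z^at_1$, $T_2=z^bt_2$, $a_i=\lambda_i'$ and $b_i=\rho_i'$. Then \eqref{eq:rectangle} gives (b).

\emph{Part (c).} Every lattice has the form $M(\mathbf n)=\bigoplus P_i^{n_i}$. A submodule with quotient $\bigoplus S_i^{j_i}$ is isomorphic to $M(\mathbf n')$, where $n_i'=n_i-j_i+j_{i-1}$. There are $\prod_i\qbinom{n_i}{j_i}_q$ such submodules. The M\"obius identity
\[
\sum_{L\subseteq M}\mu(M/L)\,\mathbf T^{[M/L]}\,Z_L(\mathbf T)=1
\]
determines all the series $Z_{M(\mathbf n)}$ by induction on the degree, so they depend only on $q$, $e$ and $\mathbf n$. We may thus take $R$ to be the completed path algebra of the oriented $e$-cycle over $\F_q$.

A finite module is now a nilpotent representation $(\phi_i\colon Q_{i-1}\to Q_i)_i$. A surjection from $M(\mathbf n)$ is a family of linear maps $v_i\colon\F_q^{n_i}\to Q_i$ such that each map
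\[
(v_i,\phi_i)\colon\F_q^{n_i}\oplus Q_{i-1}\to Q_i
\]
is onto. We drop nilpotency and correct for it by Fitting's lemma, a standard device for counting nilpotent matrices. Without nilpotency, the number of such data on $Q_i=\F_q^{d_i}$, divided by $\prod_i\abs{\mathrm{GL}_{d_i}(\F_q)}$, is $\prod_i\qbinom{n_i+d_{i-1}}{d_i}_q$.

Every representation is uniquely the direct sum of a nilpotent one and one in which all $\phi_i$ are invertible. The surjectivity conditions concern only the nilpotent summand. The invertible summands of dimension $(l,\dots,l)$, with their arbitrary maps $v_i$, have total weight $q^{l\sum n_i}$. Hence
\[
\frac{Z_{M(\mathbf n)}(\mathbf T)}{1-q^{\sum n_i}T_1\cdots T_e}
=\sum_{\mathbf d}\prod_i\qbinom{n_i+d_{i-1}}{d_i}_qT_i^{d_i}.
\]
Putting $T_i=z^{n_i}t_i$ gives (c).

\emph{Part (a).} Apply Theorem~\ref{thm:key} to $R_0,\dots,R_{m-1}$ in turn. This gives the stated formula with $b_l=(tz)_l\,\zetahat_{\tl R,l}(s)$. By \eqref{eq:hey} and Morita equivalence, $\zetahat_{\tl R,l}(s)$ equals
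\begin{equation}\label{eq:seeds}
\frac1{(tz)_l},\qquad\frac1{(tz)_l^2},\qquad\frac1{(t^2z^2;z^2)_l},\qquad\frac1{(tz^{1/2};z^{1/2})_{2l}}
\end{equation}
in the ramified, split, inert and matrix types respectively. For the Iwahori type, use (b) with $m=1$, $a=b=l$ and $t_1=t_2=t$.\qed

\section{Arbitrary lattices over local Bass orders}\label{sec:lattices}

Lattices over hereditary orders are projective, and Theorem~\ref{thm:eichler} covers all lattices over Eichler orders. It remains to consider a local Bass order $R$ of depth $m\ge1$.

For a lattice $L$ over an order $\Lambda$, let $p_c(L)$ be the probability that a Haar-random homomorphism $L\to\Lambda^c$ is onto. For an $\tl R$-lattice $N$, put
\[
\Psi_c(N;T):=\sum_{L\subseteq N}T^{\ell(N/L)}\,p_c(L),
\]
where $L$ runs over $\tl R$-submodules and $\ell$ is still $\log_q$ of the cardinality. Each $L$ is projective, so $p_c(L)$ can be computed modulo the radical. The values are as follows.
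\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{l|l|l}
\text{type}&N&\Psi_c(N;T)\\ \hline
\text{ramified}&\Delta^a&(z^a;q)_c/(T;q)_a\\
\text{split}&\Delta_1^a\oplus\Delta_2^b&(z^a,z^b;q)_c/\bigl((T;q)_a(T;q)_b\bigr)\\
\text{inert}&\Delta^a&(z^{2a};q^2)_c/(T^2;q^2)_a\\
\text{matrix}&(\Delta^2)^a&(z^{a/2};q^{1/2})_{2c}/(T;q^{1/2})_a\\
\text{Iwahori}&P_1^a\oplus P_2^b&
(T^2;q)_{a+b}^{-1}\sum_{i,j}\qbinom ai_q\qbinom bj_q\,q^{ij}\,T^{i+j}\,(z^{a-i+j},z^{b+i-j};q)_c
\end{array}
\]
The first four rows follow from \eqref{eq:hey}, because there every $L$ is isomorphic to $N$. The last follows from \eqref{eq:A2}, because a sublattice of weight $T_1^iT_2^j$ is isomorphic to $P_1^{a-i+j}\oplus P_2^{b+i-j}$.

By Lemma~\ref{lem:structure}(b), every $R$-lattice has the form
\[
M=R_0^{k_1}\oplus R_1^{k_2}\oplus\dots\oplus R_{m-1}^{k_m}\oplus N
\]
for some $\tl R$-lattice $N$. Put $K_i=k_1+\dots+k_i$ and $d=d(M)$.

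\begin{theorem}\label{thm:lattices}
With this notation,
\begin{multline*}
Z_M(T)=\sum_{\mathbf r,\mathbf f}
\frac{\Psi_{f_m-r_m}(\tl R^{K_m-r_m}\oplus N;\,q^{r_m}T)}{(z)_{f_m-r_m}}
\prod_{i=1}^{m-1}\qbinom{f_{i+1}-r_i}{f_i-r_i}_z\\
\times\prod_{i=1}^m\qbinom{K_i-r_{i-1}}{r_i-r_{i-1}}_z(q^{r_i}T)^{K_i-r_i}\,(q^{d-f_i}T)^{f_i-r_i}.
\end{multline*}
The sum is over $0=r_0\le r_1\le\dots\le r_m$ and $f_1\le\dots\le f_m$ with $r_i\le\min(K_i,f_i)$, and it has finitely many nonzero terms. The terms with a given $f_1$ count the submodules $L$ with $f(L)=f_1$.
\end{theorem}

For $M=\tl R^n$ all the $r_i$ vanish. For quadratic orders, this leaves an $m$-fold sum of positive terms in place of the alternating sums of \cite{Huang}. The proof needs one count of saturating submodules.

\begin{lemma}\label{lem:saturation}
Let $L'$ be an $R'$-lattice. An $R$-submodule $L\subseteq L'$ with $LR'=L'$ has colength $f(L)$. The number of such submodules of colength $c$ is $q^{c\,d(L')-c^2}\,p_c(L')/(z)_c$, where $p_c$ is taken over $R'$.
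\end{lemma}

\begin{proof}
Write $L=R^c\oplus L_1$ with $L_1$ an $R'$-lattice. Then $L'=(R')^c\oplus L_1$, which gives the first claim.

Every surjection $\theta\colon L'\to(R')^c$ splits, so $\theta^{-1}(R^c)$ is a submodule of the required kind. The maps $\theta$ producing a given $L$ are exactly the extensions of the surjections $L\to R^c$. These make up a proportion $(z)_c$ of $\Hom(L,R^c)$.

Now consider the inclusions
\[
\Hom(L',R')\supseteq\Hom(L,R)\supseteq\Hom(L,\m)=\xi\Hom(L',R').
\]
The second has index $q^c$. The composite has index $(L':L'\xi)=q^{d(L')}$, because $\Hom_A(-,A)\simeq\Hom_F(-,F)$ for the separable algebra $A$. So the maps producing a given $L$ have probability $(z)_c\,q^{-c(d(L')-c)}$ in $\Hom(L',(R')^c)$. Dividing $p_c(L')$ by this number proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lattices}]
We first remove free summands, following \cite{HJcusp}. Suppose the image of $L\subseteq M$ in $(R/\m)^{K_1}$ has dimension $r$. There are $\qbinom{K_1}r_q$ possible images, and after a change of basis we may assume it is spanned by the first $r$ coordinates. Then $L$ lies in $R^r\oplus M'$ and surjects onto $R^r$, where $M'$ is obtained from $M$ by replacing $R^{K_1}$ with $\m^{\oplus(K_1-r)}\simeq R_1^{K_1-r}$. Note that $M'$ is an $R_1$-lattice with $d(M')=d-2r$.

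Such an $L$ is specified by $L_0=L\cap M'$ and an arbitrary map $R^r\to M'/L_0$. Moreover, $L\simeq R^r\oplus L_0$ and $\ell(M/L)=K_1-r+\ell(M'/L_0)$. Group the $L_0$ according to $L'=L_0R_1$ and apply Lemma~\ref{lem:saturation}. This gives
\[
\sum_{\substack{L\subseteq M\\ f(L)=f_1}}T^{\ell(M/L)}
=\sum_{r\le f_1}\qbinom{K_1}r_z(q^rT)^{K_1-r}(q^{d-f_1}T)^{f_1-r}
\sum_{L'\subseteq M'}(q^rT)^{\ell(M'/L')}\,\frac{p_{f_1-r}(L')}{(z)_{f_1-r}},
\]
where $L'$ runs over $R_1$-submodules. For $m=1$ this is the theorem.

If $m>1$, then $R_1$ is local with residue field $\F_q$. Hence $p_c(L')/(z)_c=\qbinom{f'}c_z$, where $f'$ is the number of summands $R_1$ in $L'$. Put $r_1=r$ and $f_2=f'+r$, and apply the inductive hypothesis to $M'$ with variable $q^rT$. Writing its summation indices as $r_i-r$ and $f_i-r$ for $i\ge2$ gives the stated formula. The sum is finite because $p_c$ vanishes for $c>d/2$.
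\end{proof}

\section{Finitized Coh zeta function at $s=0$}\label{sec:zero}

\begin{theorem}\label{thm:zero}
In the three cases of Theorem~\ref{thm:main}, the following hold.
\begin{enumerate}
\item For a local Bass order of depth $m$,
\[
\zetahat_{R,n}(0)=\sum_{r\in\Z}\frac{z^{mr^2}\alpha_r}{(z)_{n-r}(z)_{n+r}},\qquad
\zetahat_R(0)=\frac{\Theta}{(z)_\infty^2},
\]
where $\alpha_r$ and $\Theta=\sum_rz^{mr^2}\alpha_r$ are as follows.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|l}
\text{type}&\alpha_r&\Theta\\ \hline
\text{ramified}&(-1)^rz^{r(3r+1)/2}&(z^{m+1},z^{m+2},z^{2m+3};z^{2m+3})_\infty\\
\text{split}&\delta_{r,0}&1\\
\text{inert}&(-1)^rz^{r^2}&(z^{m+1},z^{m+1},z^{2m+2};z^{2m+2})_\infty\\
\text{matrix}&z^{r^2+r/2}&(-z^{m+1/2},-z^{m+3/2},z^{2m+2};z^{2m+2})_\infty\\
\text{Iwahori}&z^{r^2}&(-z^{m+1},-z^{m+1},z^{2m+2};z^{2m+2})_\infty
\end{array}
\]
\item For $R=E_m$, with all indices running over $\Z$,
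\begin{align}
\Zhat_{(a,b)}(1,1)&=\sum_{r_1\ge\dots\ge r_m}
\frac{z^{\sum r_i^2}}{(z)_{a-r_1}(z)_{r_1-r_2}\cdots(z)_{r_{m-1}-r_m}(z)_{b+r_m}},\label{eq:eichlerzero}\\
\zetahat_R(0)&=\frac1{(z)_\infty^4}\sum_r\bigl(2(m+2)r+1\bigr)z^{(m+2)r^2+r}.\label{eq:eichlermass}
\end{align}
\item For a basic hereditary order in a simple algebra, $\zetahat_R(0)=(z)_\infty^{-e}\sum z^{(r_1^2+\dots+r_e^2)/2}$, summed over $\mathbf r\in\Z^e$ with $\sum r_i=0$.
\end{enumerate}
\end{theorem}

We use the following known identities.

\begin{fact}\label{fact:q}
For $n\ge0$, $r\in\Z$, $m\ge1$ and $0<z<1$,
\begin{gather}
\sum_l\frac{z^{l^2}}{(z)_{n-l}(z)_{l-r}(z)_{l+r}}=\frac{z^{r^2}}{(z)_{n-r}(z)_{n+r}},\label{eq:kernel}\\
\sum_{j\in\Z}\frac{(-1)^jz^{j(3j+1)/2}}{(z)_{n-j}(z)_{n+j}}=\frac1{(z)_n},\qquad
\sum_{j\in\Z}\frac{(-1)^jz^{j^2}}{(z)_{n-j}(z)_{n+j}}=\frac1{(z^2;z^2)_n},\label{eq:slater}\\
\sum_jy^j\qbinom nj_{y^2}=(-y;y)_n,\label{eq:gauss}\\
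\frac1{(z)_\infty}\sum_{\substack{r_1\ge\dots\ge r_m\\ r_i\in\Z}}\frac{z^{\sum r_i^2}}{\prod_{i<m}(z)_{r_i-r_{i+1}}}
=\frac1{(z)_\infty^3}\sum_{j\in\Z}\bigl(2(m+2)j+1\bigr)z^{(m+2)j^2+j}.\label{eq:vacuum}
\end{gather}
\end{fact}

Here \eqref{eq:kernel} is a case of Bailey's lemma \cite{And}, the identities \eqref{eq:slater} are classical Bailey pairs \cite{Sla}, and \eqref{eq:gauss} is a classical polynomial identity \cite[Ch.~3]{AndBook}. Both sides of \eqref{eq:vacuum} are the graded dimension of the irreducible vacuum module of $\widehat{\mathfrak{sl}}_2$ at level $m$. The left side is the formula of Lepowsky--Primc \cite{LP} in the form of Stoyanovsky--Feigin \cite{SF}, and the right side is the Weyl--Kac formula.

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
The rational functions in Theorem~\ref{thm:main}(a),(b) have no poles with $\abs t\le1$, respectively $\abs{t_1},\abs{t_2}\le1$. So we may evaluate them at $1$.

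(b) Replacing both partitions in \eqref{eq:A2} by their complements gives
\[
W(T_1,T_2)=(q^{ab}T_1^aT_2^b)^m\,W(z^b/T_1,\,z^a/T_2).
\]
Take $T_1=z^a$ and $T_2=z^b$. The two arguments on the right then have product $1$. By \eqref{eq:eichlerX}, the weight of $X$ depends only on the length of $X/M_1\pi^m$, and so
\[
W(z^a,z^b)=q^{m(ab-a^2-b^2)}\sum_\lambda G^{(m^{a+b})}_\lambda\,q^{(b-a)(mb-\abs\lambda)}.
\]
By \eqref{eq:rectangle}, each of the $m$ columns $c=\lambda_i'$ contributes
\[
ab-a^2-b^2+c(a+b-c)+(b-a)(b-c)=-(a-c)^2
\]
to the exponent of $q$. Setting $r_i=a-\lambda'_{m+1-i}$ and dividing by $(z)_{a+b}$ proves \eqref{eq:eichlerzero}. Now let $a=b\to\infty$. Dominated convergence and \eqref{eq:vacuum} give \eqref{eq:eichlermass}.

(a) We first check that
\[
\zetahat_{\tl R,n}(0)=\sum_r\frac{\alpha_r}{(z)_{n-r}(z)_{n+r}}.
\]
By \eqref{eq:seeds}, this is trivial in the split type, and is \eqref{eq:slater} in the ramified and inert types. In the Iwahori type it is \eqref{eq:eichlerzero} with $m=1$. In the matrix type, replace $(y,n,j)$ by $(y^{-1},2n,n-r)$ in \eqref{eq:gauss} to get
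\[
\sum_ry^{2r^2+r}\qbinom{2n}{n-r}_{y^2}=(-y;y)_{2n},
\]
and then put $y=z^{1/2}$ and divide by $(z)_{2n}$.

At $t=1$, Theorem~\ref{thm:key} reads $\zetahat_{R,n}(0)=\sum_lz^{l^2}\zetahat_{R',l}(0)/(z)_{n-l}$. By \eqref{eq:kernel}, each of the $m$ steps multiplies $\alpha_r$ by $z^{r^2}$. This proves the finite formula. The mass follows by dominated convergence, and the products by Jacobi's triple product identity.

(c) Letting all $n_i\to\infty$ in Theorem~\ref{thm:main}(c) gives
\[
\sum_Q\frac{\mathbf t^{[Q]}}{\abs{\Aut Q}}
=(1-t_1\cdots t_e)\sum_{\mathbf d}\prod_i\frac{z^{(d_i-d_{i-1})^2/2}\,t_i^{d_i}}{(z)_{d_i}}.
\]
Fix the differences $r_i=d_i-d_{i-1}$. The corresponding vectors $\mathbf d$ form a ray in the direction $(1,\dots,1)$. Along this ray the coefficients of the right side telescope, with sum $z^{\sum r_i^2/2}/(z)_\infty^e$. All coefficients are nonnegative, so we may sum over $\mathbf r$.
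\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quaternion}]
We use the following standard facts \cite{Voi}. A nonlocal quaternion order is an Eichler order $E_N$ with $\Delta=\cO$, and is Bass. The hereditary quaternion orders are $M_2(\cO)$, with $N=0$, and $E_1$ and the maximal order of the division algebra, both with $N=1$. Passing to a suborder of index $\abs\kappa^j$ increases $N$ by $j$.

For nonlocal $R$, the result is \eqref{eq:eichlermass}. Suppose next that $R$ is local and Bass.

If its residue field is quadratic over $\kappa$, then $z=x^2$. Either $A$ is a division algebra, the type is ramified and $N=2m+1$, or $A$ is split, the type is matrix and $N=2m$. Theorem~\ref{thm:zero}(a) gives the second formula in both cases. Its proof also covers $m=0$, where $R$ is maximal.

If the residue field is $\kappa$, then $z=x$. Since $\tl R/\rad\tl R$ has at most $q^2$ elements, the type is inert when $A$ is a division algebra and Iwahori when $A$ is split. In both cases $N=m+1$, and Theorem~\ref{thm:zero}(a) gives the third formula.

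Finally, suppose $R$ is not Bass. Then it is local, say with radical $\m$ and residue field $\F_q$. Chari, Smertnig and Voight \cite{CSV} proved that a quaternion order over a discrete valuation ring is Bass if and only if its radical is generated by two elements as a right ideal. Hence $\dim_{\F_q}\m/\m^2\ge3$.

Consider the subspaces of codimension $n$ in $(\m/\m^2)^{\oplus n}$. They give at least $\qbinom{3n}n_q\ge q^{2n^2}$ submodules of $R^n$ whose quotient $Q$ has $\ell(Q)=2n$ and $g(Q)=n$. Each $Q$ of length $2n$ is the quotient by at most $q^{2n^2}/\abs{\Aut Q}$ submodules. Therefore
\[
\sum_{g(Q)=n}\frac1{\abs{\Aut Q}}\ge1
\]
for every $n$, and the mass is infinite.
\end{proof}

\end{document}
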